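\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nr}{N_{\rm root}}
\newcommand{\sL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\QD}{Q_{\mathcal D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
{\Large\bf Counting Root Quadruples of Integral Apollonian Packings}\\[1.5ex]
(Claude. Autonomous unpublished manuscript)\\[3ex]
{\bf ABSTRACT}
\end{center}

Root quadruples label the orbits of the Apollonian group on the integer solutions of the Descartes equation $\QD=k$. The cases $k=-4$ and $k=4$ give the integral spherical and hyperbolic packings. For $4\mid k$, Eriksson and Lagarias expressed the number of root quadruples with least element $-n$ as a class number and bounded it from above. They asked for the asymptotics of its sum over $n\le T$. This paper shows, for every $k$, that the sum is asymptotic to $A(k)T^2$ with an explicit constant. In particular, hyperbolic packings outnumber spherical ones in the ratio $5:3$. The error is $O(T^{18/13+\ep})$, and the recently announced zero-free half-plane for Dirichlet $L$-functions reduces it to $O(T^{29/21+\ep})$. The best possible error, $T^{1+\ep}$, is obtained in mean square over the cutoff and over $|k|\le\sqrt T$. The half-plane also gives the maximal and minimal orders of the individual counts.

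\section{Introduction}

The curvatures of four mutually tangent circles satisfy
\[
\QD(a,b,c,d):=2(a^2+b^2+c^2+d^2)-(a+b+c+d)^2=k,
\]
with $k=0,-4,4$ in Euclidean, spherical and hyperbolic geometry respectively. The quadruples occurring in one Apollonian packing form an orbit of the Apollonian group. A {\em root quadruple} is an integer quadruple with
\[
a\le b\le c\le d,\qquad a+b+c\ge d>0 .
\]
Extending work of Graham et al.\ \cite{GLMWY} on $k=0$, Eriksson and Lagarias \cite{EL} showed that for each $k$ the root quadruples classify, up to sign and order, all but finitely many of the integer orbits.

The values of $\QD$ are congruent to $0$ or $1$ modulo $4$. (The residue $3$ in \cite{EL} should be $1$, since $\QD(1,0,0,0)=1$.) {\em Unless stated otherwise, $k$ denotes a nonzero integer congruent to $0$ or $1$ modulo $4$}, also in summations. Let $\Nr(k,-n)$ be the number of root quadruples with $\QD=k$ and $a=-n$, and set
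\[
S(k,T):=\sum_{\sqrt{|k|}<n\le T}\Nr(k,-n).
\]
For $4\mid k$, it is proved in \cite[\S4]{EL} that $\Nr(k,-n)$ is a class number and is $O(n\log n(\log\log n)^2)$. That section asks for the leading term of $S(k,T)$, suggesting growth like $T^{3/2}$, and asks whether $S(4,T)/S(-4,T)$ has a limit.

This paper answers both questions and studies the error term. Let $\chi$ be the nonprincipal character modulo $4$. Write $k=2^\nu k_1$ with $k_1$ odd (of either sign), and put
\begin{equation}\label{const}
\fS(k):=\sum_{d\mid k}\frac{\chi(d)}d\times
\begin{cases}1,&\nu=0,\\ 1+\chi(k_1)2^{-\nu},&\nu\ge2,\end{cases}
\qquad A(k):=\frac{\pi\,\fS(k)}{12L(2,\chi)} .
\end{equation}
Define
\[
E(k,T):=S(k,T)-A(k)T^2 .
\]
We prove that $E(k,T)\ll_{k,\ep}T^{18/13+\ep}$ (Theorem \ref{main}). Since $\fS(4)=5/4$ and $\fS(-4)=3/4$, the limit in question is $5/3$.

For $1/2\le\sigma<1$, let $Z(\sigma)$ be the statement that no quadratic Dirichlet $L$-function vanishes in $\Re s>\sigma$. A recent preprint of OpenAI \cite{OAI} proves $Z(7/8)$, and with this input we obtain
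\[
E(k,T)\ll_{k,\ep}T^{29/21+\ep}.
\]
Every use of $Z(\sigma)$ is marked, and the other results are independent of \cite{OAI}.

One expects $E(k,T)\ll T^{1+\ep}$. We do not prove this for any individual $k$, but we prove it in mean square. Theorem \ref{mean} gives, for $1\le K\le T$,
\[
\frac1{KT}\sum_{|k|\le K}\sum_{t\le T}E(k,t)^2\ll_\ep T^{2+\ep}\bigl(1+T^{1/3}K^{-2/3}\bigr),
\]
together with a lower bound $T^{2-\ep}$. The root mean square of the error is therefore exactly $T^{1+o(1)}$ once $K\ge\sqrt T$. For fixed $k$ it is $O(T^{7/6+\ep})$.

Geometrically, $S(k,T)$ is essentially a count of common perpendiculars in an arithmetic hyperbolic $3$-orbifold. General theorems on such counts are given by Parkkonen and Paulin \cite{PP}. In problems of this kind the spectral method leads to the error exponent $3/2$; see \cite{LP}, \cite{La}.

The closest analytic work concerns the prime geodesic theorem, where one sums class numbers of the positive discriminants $n^2-4$. In our normalization, Luo and Sarnak \cite{LS} obtained the exponent $7/5$ for that problem, and Soundararajan and Young \cite{SY} obtained $25/18$. Acosta Reche \cite{AR} has recently improved the latter. Balog, Bir\'o, Harcos and Maga \cite{BBHM} obtained $7/6$ in mean square. From \cite{SY} we take the passage to Kloosterman sums and the division into a smoothed sum and a short interval. In place of the Selberg trace formula and symmetric square $L$-functions, we use a mean value theorem that averages over $k$ and the cutoff simultaneously.

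In \S2 we extend the class number formula to all $k$ and expand it in Kloosterman sums. In \S3 we study short intervals and progressions. There we show, using $Z(\sigma)$, that $\Nr(k,-n)$ lies between constant multiples of $n/\log\log n$ and $n\log\log n$. Both orders are attained. In \S4 we prove the mean value theorem, and in \S5 we deduce the results on $S(k,T)$.

We write $e(x)=e^{2\pi ix}$. Implied constants may depend on $\ep$ and $\sigma$, but depend on $k$ only where $k$ is said to be fixed. A quantity is {\em negligible} if it is $O_A(X^{-A})$ for every $A$. We fix a smooth function $\omega\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z}\omega(x/2^j)=1$ for $x>0$.

\section{Root Quadruples and Class Numbers}

The following result is \cite[Theorem 4.1]{EL} when $4\mid k$. The same substitution works for odd $k$. Let $H$ denote the Hurwitz class number.

\begin{theorem}\label{class}
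Let $n\ge1$ and $D=k-4n^2<0$. Then $\Nr(k,-n)$ is the number of $GL(2,\mathbb Z)$-classes of positive definite integral binary quadratic forms of discriminant $D$, primitive or not. Moreover $\Nr(k,-n)\asymp H(|D|)$, and
\[
\Nr(k,-n)=\tfrac12H(|D|)+O(|D|^\ep).
\]
\end{theorem}

\begin{proof}
To $(-n,x,y,z)$ attach $(A,B,C)=(x-n,\ x+y-z-n,\ y-n)$. This is a bijection of $\mathbb Z^3$, and $B^2-4AC=\QD(-n,x,y,z)-4n^2$. The conditions $x\le y\le z\le x+y-n$ become $0\le B\le A\le C$. They imply $x\ge n$, and hence the remaining root conditions. So root quadruples correspond to $GL(2,\mathbb Z)$-reduced forms.

A form with $0<B<A<C$ contributes $2$ to $H(|D|)$. The others contribute between $1/3$ and $1$. There are $O(|D|^\ep)$ of them, because each gives a factorization of $|D|$ as $4AC$, $A(4C-A)$ or $(2A-B)(2A+B)$.
\end{proof}

We recall Zagier's $L$-function; see \cite[\S2]{SY}. Let $\rho_c(D)$ count the $b$ modulo $2c$ with $b^2\equiv D\pmod{4c}$. Write $D=D_0f^2<0$ with $D_0$ fundamental. Then
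\begin{equation}\label{zag}
L(s,D):=\frac{\zeta(2s)}{\zeta(s)}\sum_{c\ge1}\frac{\rho_c(D)}{c^s}
=L(s,\chi_{D_0})\sum_{d\mid f}\frac{\mu(d)\chi_{D_0}(d)}{d^s}\sum_{g\mid f/d}g^{1-2s}.
\end{equation}
The function $\Lambda(s)=(|D|/\pi)^{s/2}\Gamma(\frac{s+1}2)L(s,D)$ is entire and equals $\Lambda(1-s)$. Also $H(|D|)=\sqrt{|D|}\,L(1,D)/\pi$.

Put $r(x)=\sqrt{4x^2-k}$ and $\sL(n)=L(1,k-4n^2)$. For $n>\sqrt{|k|}$ we have
\begin{equation}\label{NL}
\Nr(k,-n)=\frac{r(n)}{2\pi}\sL(n)+O(n^\ep),\qquad \sL(n)\ll n^\ep .
\end{equation}
Let $\kappa_c(n)=\sum_{d\mid c}\mu(c/d)\rho_d(k-4n^2)$. This is multiplicative in $c$, has period $c$ in $n$, and has Dirichlet series $L(s,k-4n^2)/\zeta(2s)$.

\begin{lemma}\label{afe}
For $n>\sqrt{|k|}$,
\[
\sL(n)=\sum_{c\ge1}\frac{\kappa_c(n)}cW\Bigl(\frac c{r(n)}\Bigr),
\]
where $W$ is a fixed smooth function with $W(y)=\zeta(2)+O(y)$ and $y^jW^{(j)}(y)\ll_{j,A}(1+y)^{-A}$.
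\end{lemma}

\begin{proof}
A contour shift and the functional equation give
$\Lambda(1)=\frac1{2\pi i}\int_{(4)}\Lambda(s)\frac{2s-1}{s(s-1)}\,ds$. This is the stated formula, with
\[
W(y)=\frac1{2\pi i}\int_{(4)}\zeta(2s)\,\pi^{(1-s)/2}\,\Gamma\Bigl(\frac{s+1}2\Bigr)\frac{2s-1}{s(s-1)}\,y^{1-s}\,ds .
\]
The only poles in $\Re s\ge-1/2$ are $s=1$ and $s=0$. Move the line to $\Re s=-1/2$ if $y\le1$, and far to the right otherwise.
\end{proof}

Define
\[
G_k(l;c):=\sum_{n\bmod c}\kappa_c(n)e(ln/c),
\]
which is real and even in $l$. Let $S(m,n;c)$ be the Kloosterman sum. For $4\mid c$ let $S_\chi(m,n;c)=\sum^*_{a\bmod c}\chi(a)e((am+\bar an)/c)$.

\begin{lemma}\label{kl}
Write $k=4m+\delta$ with $\delta\in\{0,1\}$. Then
\[
G_k(l;c)=\begin{cases}
\chi(c)\,S(k,\overline{16}\,l^2;c),& c\text{ odd},\\
2(-1)^m\chi(c')\,S(k,\overline{64}\,l^2;c'),& c=2c'\text{ and }c',k,l\text{ odd},\\
-2i\,S_\chi(m,(l/2)^2;c),& 4\mid c\text{ and }k,l\text{ even},
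\end{cases}
\]
and $G_k(l;c)=0$ in all other cases. Furthermore
\begin{equation}\label{weil}
G_k(l;c)\ll c^{1/2+\ep}(k,c)^{1/2},\qquad |G_k(0;c)|\le(k,c),
\end{equation}
\begin{equation}\label{mu}
\mu_k:=\zeta(2)\sum_{c\ge1}\frac{G_k(0;c)}{c^2}=2\pi A(k).
\end{equation}
\end{lemma}

\begin{proof}
The number $\rho_c(k-4n^2)$ counts the $B$ modulo $c$ with $B^2+\delta B+n^2\equiv m$. Detect this by additive characters. M\"obius inversion leaves the primitive ones, so
\[
G_k(l;c)=\frac1c\sideset{}{^*}\sum_{a\bmod c}e(-am/c)\,g(a,a\delta;c)\,g(a,l;c),
\]
where $g(a,b;c)=\sum_{x\bmod c}e((ax^2+bx)/c)$. The formulas follow on inserting the standard evaluations:
\begin{itemize}
\item For odd $c$, $g(a,b;c)=e(-\overline{4a}b^2/c)g(a,0;c)$ and $g(a,0;c)^2=\chi(c)c$.
\item For $c=2c'$ with $c'$ odd, $g(a,b;c)=(1-(-1)^b)g(2a,b;c')$.
\item For $4\mid c$, the sum vanishes if $b$ is odd, while $g(a,2b;c)=e(-\bar ab^2/c)g(a,0;c)$ and $g(a,0;c)^2=2i\chi(a)c$.
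\end{itemize}
The first bound in \eqref{weil} is Weil's; for $S_\chi$ see \cite[Lemma 4.2]{Dr}.

The function $c\mapsto G_k(0;c)$ is multiplicative. For odd $c$ it equals $\chi(c)\sum_{d\mid(c,k)}d\mu(c/d)$. For $c=2^j>1$ it vanishes unless $j=\nu$, when it equals $2^\nu\chi(k_1)$. This gives the second bound and \eqref{mu}.
\end{proof}

The Euler factor of $\fS(k)$ at $p\mid k$ lies between $1-1/p$ and its reciprocal. Hence $|k|^{-\ep}\ll\mu_k\ll|k|^\ep$.

\section{Short Intervals and Extreme Values}

In this section $|k|\le X^2/16$ and $X/2\le n\le2X$. We split $\sL(n)=\sum_C\sL_C(n)$ over $C=1,2,4,\dots$, where
\[
\sL_C(n):=\sum_c\frac{\kappa_c(n)}cW\Bigl(\frac c{r(n)}\Bigr)\omega\Bigl(\frac cC\Bigr).
\]
The terms with $C>X^{1+\ep}$ are negligible in total. Put $F_p=\sum_{j\ge0}G_k(0;p^j)p^{-2j}$.

\begin{lemma}\label{prog}
Let $q\le X$ be odd and squarefree, let $(k-4a^2,q)=1$, and put $\epsilon_p=\bigl(\frac{k-4a^2}p\bigr)$. For an interval $I\subset[X/2,2X]$ and $1\le V\le X^{1+\ep}$,
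\[
\sum_{\substack{n\in I\\ n\equiv a\,(q)}}\sum_{C\le V}\sL_C(n)
=\frac{\mu_k|I|}q\prod_{p\mid q}\frac{1+\epsilon_p/p}{F_p}
+O\Bigl(X^\ep\Bigl(V^{1/2}+\frac{|I|}V\Bigr)\Bigr).
\]
In particular, the same main term holds for the sum of $\sL(n)$, with error $O(X^{1/2+\ep})$.
\end{lemma}

\begin{proof}
For $n\equiv a\pmod q$ and $p\mid q$, the Euler factor of $\sum\kappa_c(n)c^{-s}$ is $1+\epsilon_pp^{-s}$. So only $c=c_1c_2$ with $c_1\mid q$ and $(c_2,q)=1$ occur, and $\kappa_c(n)=\kappa_{c_2}(n)\prod_{p\mid c_1}\epsilon_p$. Completing the sum and using \eqref{weil}, we get for any interval $I'$
\[
\sum_{n\in I',\ n\equiv a\,(q)}\kappa_{c_2}(n)=\frac{|I'|}q\frac{G_k(0;c_2)}{c_2}+O\bigl(c_2^{1/2+\ep}(k,c_2)^{1/2}\bigr).
\]
After partial summation in $n$, these errors contribute $O(X^\ep V^{1/2})$.

In the main term, replace $W(c/r)\sum_{C\le V}\omega(c/C)$ by $\zeta(2)$. With $V'=\min(V,X)$, this costs
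\[
\ll|I|\sum_{c_1\mid q}\sum_{c_2}\frac{(k,c_2)}{c_1c_2^2}\min\Bigl(1,\frac{c_1c_2}{V'}\Bigr)\ll\frac{|I|X^\ep}{V'} .
\]
What remains is the stated Euler product.
\end{proof}

The next lemma treats large $C$. Averaging over quadratic characters in short interval problems of this kind goes back to Bykovskii \cite{By}.

\begin{lemma}\label{tail}
Fix $k$, and let $C\le X^2$. Then
\[
\sum_{X/2\le n\le2X}|\sL_C(n)|^6\ll X^\ep(1+X^2/C^3).
\]
If $Z(\sigma)$ holds, then $\sL_C(n)\ll X^\ep C^{\sigma-1}$.
\end{lemma}

\begin{proof}
Under $Z(\sigma)$, Littlewood's argument gives $L(s,\chi_{D_0})\ll(|D_0|(1+|s|))^\ep$ for $\Re s\ge\sigma+\ep$. By \eqref{zag}, $L(s,D)/\zeta(2s)\ll(X(1+|s|))^{O(\ep)}$ there. Mellin inversion proves the second claim.

For the first, write $L(s,D)/\zeta(2s)=L(s,\chi_{D_0})\sum b_dd^{-s}$. By \eqref{zag}, $\sum_{d\le2C}|b_d|d^{-1/2}\ll X^\ep$. Group the $d$ according to the power of two $N$ with $N\le C/d<2N$. Remove the smooth weight by Mellin inversion and apply H\"older's inequality. This gives
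\[
|\sL_C(n)|^6\ll X^\ep\sum_{1/2\le N\le C}\Bigl(\frac NC\Bigr)^3\int_{\mathbb R}\Bigl|\sum_{N/2\le j\le4N}\frac{\chi_{D_0}(j)}{j^{1+i\tau}}\Bigr|^6\frac{d\tau}{1+\tau^2}.
\]
Heath-Brown's large sieve \cite[Corollary 3]{HB} states that
\[
\sum_\psi\Bigl|\sum_{j\le M}a_j\psi(j)\Bigr|^2\ll(QM)^\ep(Q+M)M\max|a_j|^2,
\]
where $\psi$ runs over the real primitive characters of conductor at most $Q$. Apply it to the cube of the inner sum. The integral, summed over $|D_0|\ll X^2$, is then $O(X^\ep(1+X^2/N^3))$.

It remains to check that each $D_0$ arises from $O(\log X)$ values of $n$. Each such $n$ gives a positive solution of $u^2-\Delta f^2=k$, with $u=2n$ and $\Delta=|D_0|$. If two solutions with $u_1>u_2$ are congruent modulo $k$, then
\[
\frac{u_1+f_1\sqrt\Delta}{u_2+f_2\sqrt\Delta}=x+y\sqrt\Delta>1,\qquad x,y\in\mathbb Z,\quad x^2-\Delta y^2=1 .
\]
This ratio is therefore at least $2$. So each of the $k^2$ classes contains $O(\log X)$ solutions.
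\end{proof}

We can now sharpen \cite[Theorem 4.2]{EL}. The arguments adapt those of Littlewood \cite{Li} and Chowla \cite{Ch}.

\begin{theorem}\label{ext}
(1) If $Z(\sigma)$ holds for some $\sigma<1$, then uniformly for $n>\sqrt{|k|}$, $n\ge3$,
\[
\frac n{\log\log n}\ll\Nr(k,-n)\ll n\log\log n .
\]
(2) Unconditionally, for fixed $k$, each of the bounds $\Nr(k,-n)\gg n\log\log n$ and $\Nr(k,-n)\ll n/\log\log n$ holds for infinitely many $n$.
\end{theorem}

\begin{proof}
By Theorem \ref{class}, $\Nr(k,-n)\asymp n\sL(n)$.

(1) The explicit formula gives $\sum_{p\le x}\chi_{D_0}(p)\log p\ll x^\sigma\log^2(x|D|)$. So the primes $p>y:=(\log|D|)^{3/(1-\sigma)}$ contribute a factor $\asymp1$ to $L(1,\chi_{D_0})$. The same is true for $L(1,D)$, since only $O(\log|D|)$ primes divide $f$. For $p^j\,\|\,f$, the Euler factor of $L(1,D)$ is
\[
\frac{1+(1-\chi_{D_0}(p))(p^{-1}+\dots+p^{-j})}{1-\chi_{D_0}(p)/p},
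\]
which lies between $(1+1/p)^{-1}$ and $(1-1/p)^{-1}$. Apply Mertens' theorem to the primes $p\le y$.

(2) If $p\nmid6k$, then $\sum_{a\bmod p}\bigl(\frac{k-4a^2}p\bigr)=\pm1$ and at most two terms vanish. Hence both signs occur. Let $q$ be the product of such primes up to $\frac1{10}\log X$, so that $q\le X^{1/5}$. Choose $a$ so that all $\epsilon_p$ have one prescribed sign. We have $F_p=1+O(p^{-2})$ for $p\mid q$. By Lemma \ref{prog}, the mean of $\sL(n)$ over $n\in[X,2X]$, $n\equiv a\pmod q$, is $\asymp(\log\log X)^{\pm1}$.
\end{proof}

\section{A Mean Value Theorem for Kloosterman Sums}

In this section we fix a small $\ep>0$ and suppose that
\[
Z=X^\ep,\quad 1\le K\le X^2,\quad 1\ll C\ll XZ,\quad 1\ll L\ll CZ,\quad U:=LX/C .
\]
In particular $L\ll UZ$. Let $\beta_l\ll1/L$ be supported on positive integers $l\asymp L$. Let $w$ be smooth and supported in a fixed compact subset of $(0,\infty)$. We study
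\[
B_k(x):=\sum_l\beta_l\sum_c\frac{G_k(l;c)}c\,w\Bigl(\frac{cX}{Cx}\Bigr)e\Bigl(\frac{lx}c\Bigr).
\]
Only finitely many derivatives of $w$ are used, their number depending on $\ep$. By homogeneity, the implied constants therefore grow at most polynomially in $\tau$ when $w(v)$ is replaced by $w(v)v^{i\tau}$.

We shall realize the $B_k$ as Fourier coefficients of a Poincar\'e series, and bound them by Parseval's identity on a thickened horocycle. This device is classical for a single cusp form \cite[Theorem 3.2]{Iw}. Poincar\'e series on the group were applied to counting problems in \cite{GM}.

Let $\Gamma=\Gamma_0(N)$ with $N\in\{4,16,64\}$. Let $\Gamma_\infty$ be generated by $\mat1101$, and let $\chi(\gamma)$ be the value of $\chi$ at the lower right entry of $\gamma$. For a fixed $\psi\in C_c^\infty(\mathbb R)$ and $g=\mat abcd\in SL(2,\mathbb R)$, put
\begin{equation}\label{seed}
F(g)=w\Bigl(\frac cC\Bigr)\psi\Bigl(\frac{Kd}c\Bigr)\sum_l\beta_l\,e\Bigl(\frac{l^2a+lX}c\Bigr),\qquad
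P(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi(\gamma)F(\gamma g).
\end{equation}
Here $F=0$ for $c\le0$. The function $F$ is smooth and compactly supported modulo $\Gamma_\infty$, so the series is locally finite.

We need one consequence of spectral theory. For $m,n,H\ge1$ and smooth $\varphi$ supported in $[1/2,2]$,
\begin{equation}\label{kuz}
\sum_{N\mid h}\frac{S_\chi(m,n;h)}h\varphi\Bigl(\frac hH\Bigr)\ll mn\log(2H)\max_{j\le4}\|\varphi^{(j)}\|_\infty .
\end{equation}
This follows from the Kuznetsov formula, the bounds for its integral transforms, and the spectral large sieve \cite[Lemmas 4.4, 4.5 and Proposition 4.7]{Dr}. There are no exceptional terms, because $\chi$ is odd and the weight one Laplacian has no eigenvalue below $1/4$ \cite[\S4]{DFI}.

\begin{lemma}\label{norm}
In $L^2(\Gamma\backslash SL(2,\mathbb R))$ we have $\|P\|^2\ll Z^{O(1)}C^2/(KL)$.
\end{lemma}

\begin{proof}
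Use the coordinates $\xi=a/c$, $c$ and $z=Kd/c$, in which Haar measure is $K^{-1}c\,d\xi\,dc\,dz$. Unfolding gives
\[
\|P\|^2=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi(\gamma)\int_{0\le\xi<1}F(\gamma g)\overline{F(g)}\,dg .
\]
By orthogonality in $\xi$, the term $\gamma=I$ is $O(C^2/(KL))$. The term $\gamma=-I$ vanishes.

Let $\gamma=\mat A*hD$ with $h\ne0$. The coordinates $\xi',c',z'$ of $\gamma g$ satisfy
\[
\xi=-\frac Dh+\frac{c'}{hc},\qquad \xi'=\frac Ah-\frac c{hc'},\qquad z'=z-\frac{Kh}{cc'} .
\]
Summing over $D$ in one class modulo $h$ extends the $\xi$-integral to $\mathbb R$. Taking $c'$ as a variable in place of $\xi$, we find that these terms total
\begin{equation}\label{off}
\frac1K\sum_{l,l'}\overline{\beta_l}\beta_{l'}\sum_{h\ne0,\ N\mid h}\frac{S_\chi(l^2,l'^2;|h|)}hJ(h),
\end{equation}
where, with $\Psi(y)=\int\psi(z-y)\overline{\psi(z)}\,dz$,
\[
J(h)=\iint\overline{w\Bigl(\frac cC\Bigr)}w\Bigl(\frac{c'}C\Bigr)\Psi\Bigl(\frac{Kh}{cc'}\Bigr)
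e\Bigl(\frac{l'X}{c'}-\frac{lX}c-\frac{l'^2c}{hc'}-\frac{l^2c'}{hc}\Bigr)dc\,dc' .
\]
Substitute $l/c=pL/C$ and $l'/c'=p(1+s)L/C$. Then
\[
J(h)=C^2e\Bigl(-\frac{2ll'}h\Bigr)\iint\Omega_h(p,s)\,e\Bigl(Ups-\frac{ll'}h\frac{s^2}{1+s}\Bigr)dp\,ds .
\]
Here $\Omega_h$ is supported where $p\asymp1$, $1+s\asymp1$ and $h\ll C^2/K$. Its derivatives in $p$, $s$ and $\log|h|$ are bounded.

{\em Case 1: $U\ge Z$.} The $p$-integral is $O_A((1+U|s|)^{-A})$, so $J(h)\ll C^2/U$. The terms of \eqref{off} with $|h|\le Z^4$ therefore contribute
\[
\ll Z^4C^2/(KU)\ll Z^5C^2/(KL).
\]
Now let $|h|>Z^4$, so that $ll'/h\ll(U/Z)^2$. By the bound for the $p$-integral, we may insert a smooth cutoff to $|s|\le2Z/U$ with negligible error. The integrand divided by $e(Ups)$ then has $j$-th derivative $O_j((U/Z)^j)$ in $s$. Each integration by parts in $s$ gains a factor $Z$, so these terms are negligible.

{\em Case 2: $U<Z$.} Now $L\ll Z^2$, and $(h\,d/dh)^jJ(h)\ll_jC^2Z^{4j}$ for $|h|\ge1$. A dyadic partition in $h$ and \eqref{kuz} bound \eqref{off} by $Z^{O(1)}C^2/K$. This suffices since $L\ll Z^2$.
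\end{proof}

\begin{theorem}\label{mvt}
We have
\begin{equation}\label{ms}
\sum_{|k|\le K}\frac1X\int_{X/2}^{2X}|B_k(x)|^2dx\ll\frac{Z^{O(1)}}L\Bigl(K+\min\Bigl(U,\frac{KC^2}X\Bigr)\Bigr)
\end{equation}
and
\begin{equation}\label{sup}
\sum_{|k|\le K}\max_{X/2\le x\le2X}|B_k(x)|^2\ll Z^{O(1)}\sqrt{KX(K+U)} .
\end{equation}
\end{theorem}

\begin{proof}
{\em The bound \eqref{ms} with $U$.} Let $g_0$ be $I$ or $\mat0{-1/\sqrt N}{\sqrt N}0$. In both cases $g_0\Gamma_\infty g_0^{-1}$ lies in $\Gamma$, and $\chi$ is trivial on it. For $c>0$ define
\[
\mathcal S(n,k;c)=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma/g_0\Gamma_\infty g_0^{-1}\\ \gamma g_0=\mat a*cd}}\chi(\gamma)\,e\Bigl(\frac{na+kd}c\Bigr).
\]
If $g_0=I$, this is $S_\chi(k,n;c)$ with $N\mid c$. Otherwise the moduli are $c'\sqrt N$ with $c'$ odd, and the sum is $\chi(c')S(k,\overline Nn;c')$.

Thus the three cases of Lemma \ref{kl} are such sums, with $N=16,64,4$ respectively, up to bounded factors depending only on $k$. Treat them separately, absorb the parity of $l$ into $\beta_l$, and rescale $k,l,c,x$ by constants. It then suffices to prove the bound with $\mathcal S(l^2,k;c)$ in place of $G_k(l;c)$, and with $k$ running over all integers $|k|\le K$.

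Form $P$ as in \eqref{seed}, with $w(v)/v$ in place of $w(v)$. Take $\psi\ge0$ of integral $1$ and supported in $[-\frac1{40},\frac1{40}]$, so that $|\widehat\psi|\ge1/2$ on $[-4,4]$. Put
\[
g(u,y,\theta)=g_0\mat1u01\mat{1/y}00y\mat10\theta1 .
\]
Unfolding over $g_0\Gamma_\infty g_0^{-1}$ gives
\[
\int_0^1P(g(u,y,0))e(-ku)\,du=\frac C{Ky}\,\widehat\psi\Bigl(\frac k{Ky^2}\Bigr)B_k(Xy).
\]
By Parseval's identity, the left side of \eqref{ms} is
\begin{equation}\label{pars}
\ll\frac{K^2}{C^2}\int_{1/2}^2\int_0^1|P(g(u,y,0))|^2\,du\,dy .
\end{equation}

Let $\partial$ be the derivative along right multiplication by $\mat10\theta1$. In the coordinates above,
\[
\partial\xi=-c^{-2},\qquad\partial c=cz/K,\qquad\partial z=-z^2/K .
\]
So $\partial F$ is a combination of four functions of the form \eqref{seed}, with coefficients $L^2/C^2$, $U/K$, $1/K$ and $1/K$. Put $M=1+U/K$. Lemma \ref{norm} gives
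\[
\|P\|^2+M^{-2}\|\partial P\|^2\ll Z^{O(1)}C^2/(KL).
\]
For smooth $\varphi$ on $[0,1]$ and any $M\ge1$,
\begin{equation}\label{sob}
\max|\varphi|^2\ll M\int_0^1|\varphi|^2+M^{-1}\int_0^1|\varphi'|^2 .
\end{equation}
Apply this in $\theta$. The map $(u,y,\theta)\mapsto g(u,y,\theta)$ takes the box $[0,1]\times[\frac12,2]\times[0,1]$ diffeomorphically onto a fixed compact set. Hence the integral in \eqref{pars} is $\ll M\|P\|^2+M^{-1}\|\partial P\|^2$. It follows that \eqref{pars} is $\ll Z^{O(1)}(K+U)/L$.

{\em The bound \eqref{ms} with $KC^2/X$.} Majorize the range of $x$ smoothly and expand the square. Pairs $(l,c)$, $(l',c')$ are negligible unless $lc'-l'c\ll ZC^2/X$. For given $l$ and $c$, this difference is a multiple of $\gcd(l,c)$, and it takes each value $O(\gcd(l,c))$ times. Therefore, by \eqref{weil},
\[
\frac1X\int_{X/2}^{2X}|B_k|^2\,dx\ll\frac1{L^2C^2}\sum_{l\asymp L,\ c\asymp C}c^{1+\ep}(k,c)\Bigl(\frac{ZC^2}X+\gcd(l,c)\Bigr)
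\ll\frac{Z^{O(1)}}L\Bigl(1+\frac{C^2}X\Bigr).
\]

{\em The bound \eqref{sup}.} The function $xB_k'(x)$ is a combination of two sums of the same kind as $B_k$, with coefficients $1$ and $U$. Use \eqref{sob} with $M=1+U\ll ZU$, followed by \eqref{ms}. This bounds the left side of \eqref{sup} by $Z^{O(1)}(X/C)(K+U)$. By \eqref{weil} it is also $\ll Z^{O(1)}KC$. Take the geometric mean of the two bounds.
\end{proof}

\section{Distribution of Root Quadruples}

Let $|k|\le K\le T$, and let $t\le T$ be a positive integer. For $X\ge4\sqrt K$ put $f_0(x)=\omega(x/X)r(x)/X$ and
\[
R_k(t;X):=\sum_{n\le t}f_0(n)\sL(n)-\mu_k\int_0^tf_0(x)\,dx .
\]
The range $n\ll\sqrt K$ contributes $O(T^{1+\ep})$ to $S(k,t)$, and $r(x)=2x+O(K/x)$. So \eqref{NL} and \eqref{mu} give
\begin{equation}\label{dyad}
E(k,t)=\frac1{2\pi}\sum_{\substack{4\sqrt K\le X\le2T\\ X=2^j}}X\,R_k(t;X)+O(T^{1+\ep}).
\end{equation}

Fix a smooth decreasing function $\phi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $1\le Y\le X$ put $f(x)=f_0(x)\phi((x-t)/Y)$ and
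\[
R_k(t;X,Y):=\sum_nf(n)\sL(n)-\mu_k\int f(x)\,dx .
\]
Partial summation gives
\begin{equation}\label{unsm}
R_k(t;X)-R_k(t;X,Y)\ll\max_I\Bigl|\sum_{n\in I}\sL(n)-\mu_k|I|\Bigr|\ll YX^\ep,
\end{equation}
where $I$ runs over subintervals of $[X/2,2X]$ of length at most $Y$.

\begin{lemma}\label{smooth}
For $4\sqrt K\le X\le2T$ and $1\le Y\le X$,
\begin{align}
\sum_{|k|\le K}\max_t|R_k(t;X,Y)|^2&\ll X^\ep\bigl(K\sqrt X+X\sqrt{K/Y}\bigr),\label{R1}\\
\sum_{|k|\le K}\sum_{t\le T}|R_k(t;X,1)|^2&\ll TX^\ep\bigl(K+(KX)^{1/3}\bigr).\label{R2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{afe} and Poisson summation,
\[
\sum_nf(n)\sL(n)=\sum_{c\ge1}\sum_{l\in\mathbb Z}\frac{G_k(l;c)}{c^2}\int f(x)W\Bigl(\frac c{r(x)}\Bigr)e\Bigl(-\frac{lx}c\Bigr)dx .
\]
The terms $l=0$ give $\mu_k\int f+O(X^\ep)$, because $\sum_c(k,c)c^{-2}\min(1,c/X)\ll X^{\ep-1}$. The terms $l$ and $-l$ are conjugate, so we consider only the phases $e(lx/c)$ with $l>0$.

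Insert $1=\sum_C\omega(v)$, where $v=cX/(Cx)$ and $C\ge1/4$ runs over powers of two. Split $l$ into dyadic ranges $L\le l<2L$. The function
\[
f_C(x,c)=f(x)W(c/r(x))\,\omega(v)
\]
has $j$-th derivative $O_{j,A}(Y^{-j}(1+C/X)^{-A})$ in $x$. So with negligible error we may assume
\[
C\le X^{1+\ep},\qquad L\le CX^\ep/Y,\qquad\text{and hence}\quad U\le X^{1+\ep}/Y .
\]

In each remaining term, integrate by parts once. This produces a factor $c/l$ and replaces $f_C$ by $\partial f_C/\partial x$. For fixed $x$, the latter is a function of $v\in[1/2,2]$ all of whose derivatives are $O(h_t(x))$, where
\[
h_t(x)=X^{-1}+Y^{-1}{\bf 1}_{[t,t+Y]}(x).
\]
Fix a smooth $\eta$ equal to $1$ on $[1/2,2]$ and supported in $[1/4,4]$. Let $B_k(x;\tau)$ be the sum of \S4 with $\beta_l=1/l$ and $w(v)=\eta(v)v^{i\tau}$. Since $\int_{X/2}^{2X}h_t\ll1$, Mellin inversion in $v$ and Cauchy's inequality give, for any $A$,
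\[
|R_k(t;X,Y)|^2\ll X^\ep+X^\ep\sum_{C,L}\int_{\mathbb R}\int_{X/2}^{2X}h_t(x)|B_k(x;\tau)|^2\,dx\,\frac{d\tau}{(1+|\tau|)^A}.
\]
Now \eqref{R1} follows from \eqref{sup}.

For $Y=1$ we have $\sum_{t\le T}h_t(x)\ll T/X$. So \eqref{R2} follows from \eqref{ms} and
\[
\frac1L\min\Bigl(U,\frac{KC^2}X\Bigr)\le\Bigl(\frac XC\Bigr)^{2/3}\Bigl(\frac{KC^2}X\Bigr)^{1/3}=(KX)^{1/3}.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
For each fixed nonzero $k\equiv0,1\pmod4$,
\[
S(k,T)=\frac{\pi\,\fS(k)}{12L(2,\chi)}\,T^2+O(T^{18/13+\ep}).
\]
In particular $S(4,T)/S(-4,T)\to5/3$. If $Z(\sigma)$ holds, the exponent $18/13$ may be replaced by $1+2/(7-2\sigma)$. For $\sigma=7/8$ this is $29/21$.
\end{theorem}

\begin{proof}
We may assume that $T\ge|k|$ is an integer, and take $K=|k|$. Let $\alpha=5/13$, or let $\alpha=2/(7-2\sigma)$ if we are using $Z(\sigma)$. By \eqref{dyad} it suffices to show that $R_k(t;X)\ll X^{\alpha+\ep}$.

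Take $Y=X^{2-4\alpha}$ and $V=X^{2\alpha}$. By \eqref{R1},
\[
R_k(t;X,Y)\ll X^{1/2+\ep}Y^{-1/4}=X^{\alpha+\ep}.
\]
It remains to bound the maximum in \eqref{unsm}. By Lemma \ref{prog} with $q=1$, the pieces $\sL_C$ with $C\le V$ give $\mu_k|I|+O(X^{\alpha+\ep})$. Since $V\ge X^{2/3}$, Lemma \ref{tail} and H\"older's inequality bound the pieces with $C>V$ by $X^\ep Y^{5/6}$. This is $X^{\alpha+\ep}$ when $\alpha=5/13$. Under $Z(\sigma)$ they are bounded by $X^\ep YV^{\sigma-1}$, which is $X^{\alpha+\ep}$ when $\alpha=2/(7-2\sigma)$.
\end{proof}

\begin{theorem}\label{mean}
Let $t$ run over positive integers.

(1) For $1\le K\le T$,
\[
\frac1{KT}\sum_{|k|\le K}\sum_{t\le T}E(k,t)^2\ll T^{2+\ep}\bigl(1+T^{1/3}K^{-2/3}\bigr).
\]

(2) For all sufficiently large $T$, uniformly for $|k|\le T$,
\[
\frac1T\sum_{t\le T}E(k,t)^2\gg\fS(k)^2T^2 .
\]
Hence the average in (1) is $T^{2+o(1)}$ whenever $\sqrt T\le K\le T$.

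(3) For $T^{3/4}\le K\le T$,
\[
\frac1K\sum_{|k|\le K}\max_{t\le T}E(k,t)^2\ll T^{5/2+\ep}.
\]
\end{theorem}

\begin{proof}
For (1), combine \eqref{dyad}, \eqref{unsm} with $Y=1$, and \eqref{R2}.

For (3), take $Y=X^{1/4}$ in \eqref{unsm} and \eqref{R1}. Since $K\gg X^{3/4}$, they give $\sum_k\max_t|R_k(t;X)|^2\ll KX^{1/2+\ep}$. Now use \eqref{dyad}.

For (2), choose $a$ with $3\nmid k-4a^2$. We have
\[
F_3=\tfrac{10}9\sum_{3^j\mid k}(-\tfrac13)^j\in\bigl[\tfrac{20}{27},\tfrac{10}9\bigr],
\]
so $(1\pm\frac13)/F_3$ differs from $1$ by at least $1/10$. Apply Lemma \ref{prog} with $q=3$ and $I=[T/2,T]$. Since $\mu_k\gg T^{-\ep}$, it gives $\sum_{n\in I}|\sL(n)-\mu_k|\gg\mu_kT$. For $n\in I$, \eqref{NL} shows that
\[
E(k,n)-E(k,n-1)=\frac n\pi\bigl(\sL(n)-\mu_k\bigr)+O(T^\ep).
\]
Thus $\sum_{t\le T}|E(k,t)|\gg\mu_kT^2$, and Cauchy's inequality completes the proof.
\end{proof}

\paragraph{Remarks.}
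(1) The ratio $5/3$ is the same as the one found in \cite[\S2]{EL} for all Descartes quadruples ordered by height.

(2) The Euclidean case is elementary. By \eqref{zag}, $H(4n^2)=\frac12\sum_{d\mid n}\mu(d)\chi(d)\sum_{g\mid n/d}g$. Hence $S(0,T)=\pi^2T^2/(48L(2,\chi))+O(T^{1+\ep})$, which corresponds to $\fS(0)=\pi/4$.

(3) Even $Z(1/2)$ gives only the exponent $4/3$ in Theorem \ref{main}. Theorem \ref{mean}(3) gives the smaller exponent $5/4$ unconditionally for almost all $|k|\le T^{3/4}$, for all cutoffs $t\le T$ at once.

\medskip
It remains open whether $E(k,T)\ll T^{1+\ep}$ for a fixed nonzero $k$, even in mean square over $T$. The $\ep$ cannot be dropped from the pointwise bound, since Theorem \ref{ext}(2) shows that $E(k,T)=\Omega(T\log\log T)$.

\end{document}
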